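\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\title{Tracial joint spectral measures from one line integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hein\"avaara's theorem that every pair of Hermitian matrices has a tracial joint spectral measure, and of the explicit formula for this measure. The formula is visibly positive and compatible with rotations, so only one marginal has to be checked. We obtain that marginal as the total mass of the measure representing a Herglotz function. The argument treats all pairs at once, with no genericity assumption and no approximation.
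\end{abstract}

\maketitle

\section{Introduction}

For $p\ge1$, write $\|A\|_{S_p}=(\tr|A|^p)^{1/p}$ for the Schatten norm of a matrix $A$. Ball, Carlen and Lieb \cite{BCL} conjectured that Hanner's inequality for $L_p$ \cite{Han} remains true for these norms. Their proof covered $p\ge4$, and Hein\"avaara \cite{Hei} reached every $p\ge2$. The essential case is that of Hermitian matrices.

\begin{cor}[Hein\"avaara]\label{hanner}
If $p\ge2$ and $A,B\in M_n(\C)$ are Hermitian, then
\[
\|A+B\|_{S_p}^p+\|A-B\|_{S_p}^p\le\bigl(\|A\|_{S_p}+\|B\|_{S_p}\bigr)^p+\bigl|\|A\|_{S_p}-\|B\|_{S_p}\bigr|^p .
\]
\end{cor}

An older problem about two matrices is the conjecture of Bessis, Moussa and Villani \cite{BMV}, settled by Stahl \cite{Sta}. Lieb and Seiringer \cite{LS} had put it in the following equivalent form.

\begin{cor}[Stahl]\label{bmv}
If $A,B\in M_n(\C)$ are positive semidefinite and $m$ is a positive integer, then the polynomial $t\mapsto\tr(tA+B)^m$ has non-negative coefficients.
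\end{cor}

Hein\"avaara discovered that both results come from a single representation theorem. The purpose of this note is to give a simpler proof of that theorem.

\subsection{Tracial joint spectral measures}
For a function $f$ on $\R$, put
\[
H(f)(x)=\int_0^1\frac{1-t}{t}f(xt)\dd t .
\]
This is finite at $x=0$ only if $f(0)=0$, a condition that we make explicit.

\begin{thm}[{\cite[Theorem 1.4]{Hei}}]\label{main}
For all Hermitian $A,B\in M_n(\C)$ there is a positive measure $\mu_{A,B}$ on $\R^2$ such that
\begin{equation}\label{identity}
\tr H(f)(xA+yB)=\int_{\R^2}f(ax+by)\dd\mu_{A,B}(a,b)
\end{equation}
whenever $x,y\in\R$ and $f$ is a measurable function with $f(0)=0$ and $f(t)/t$ locally integrable on $\R$.
\end{thm}

\begin{proof}[Proof of Corollaries \ref{hanner} and \ref{bmv}, following \cite{Hei}]
The choice $f(t)=|t|^p$ gives
\[
\|xA+yB\|_{S_p}^p=p(p+1)\int|ax+by|^p\dd\mu_{A,B},
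\]
so Corollary \ref{hanner} is Hanner's inequality in $L_p(\mu_{A,B})$. If $A,B\ge0$, the choice $f(t)=\max(-t,0)$ shows that $\mu_{A,B}$ lives on $\{a,b\ge0\}$. Corollary \ref{bmv} then follows from $\tr(tA+B)^m=m(m+1)\int(at+b)^m\dd\mu_{A,B}$.
\end{proof}

The measure is built from two ingredients. The first is a density. For $(a,b)\ne(0,0)$, let
\begin{equation}\label{rho}
q_{a,b}(t)=\det\Bigl(I-\frac{aA+bB}{a^2+b^2}-t(bA-aB)\Bigr),
\qquad
\rho_{A,B}(a,b)=\frac1{2\pi}\sum_{q_{a,b}(t)=0}|\Im t| ,
\end{equation}
with $\rho_{A,B}(a,b)=0$ if $q_{a,b}$ is constant.

The second is a list of points. Given a line through the origin, choose a unit vector $(a,b)$ on it and let $P$ be the orthogonal projection onto $\ker(bA-aB)$. For each non-zero eigenvalue $\kappa$ of $P(aA+bB)P$, call $(\kappa a,\kappa b)$ a \emph{singular point}. The sign of the unit vector does not matter. All the lines together give at most $n$ singular points (see Section \ref{notation}), which we list with multiplicity as $(\alpha_j,\beta_j)$.

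\begin{thm}\label{formula}
For all Hermitian $A,B\in M_n(\C)$, the measure in Theorem \ref{main} is unique on $\R^2\setminus\{0\}$, and for Borel functions $\varphi\ge0$ with $\varphi(0,0)=0$,
\begin{equation}\label{mu}
\int\varphi\dd\mu_{A,B}=\int_{\R^2}\varphi(a,b)\rho_{A,B}(a,b)\dd a\dd b+\sum_j\int_0^1\frac{1-t}{t}\,\varphi(t\alpha_j,t\beta_j)\dd t .
\end{equation}
\end{thm}

This contains the formulas of \cite[Theorems 1.7 and 3.1]{Hei}, which are stated under non-degeneracy assumptions on the pair.

\subsection{Earlier proofs}
In \cite{Hei}, the measure is found as the distributional Fourier transform of $\tr g(xA+yB)$, where $g=H(e^{i\,\cdot}-1)$. The computation requires cutting off three divergent integrals, expanding eigenvalues near the lines where $bA-aB$ is singular, and finally approximating by generic pairs.

P\u{a}unescu, R\u{a}dulescu and Thom \cite{PRT} recently proved Theorem \ref{main} for positive pairs in a finite von Neumann algebra. They start from the same distribution. They then construct a family of measures on $\R$ by Herglotz's theorem, match all mixed moments by an inertia argument and a count of words, and deduce that the distribution is positive from its positivity on squares. Their Herglotz function is the sum of the eigenvalues of $S(zI-J)^{-1}$ lying in a half-plane, with $S,J$ self-adjoint. They attribute its matrix version to Dinh, Le and Vuong \cite[Lemma 3.2]{DLV}. Summing over a selected group of eigenvalues of a pencil is already central to Stahl's proof; see \cite{Ere}.

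We take the density from \cite{Hei}, and we use the same half-plane device as \cite{DLV,PRT}. The simplification comes from choosing a Herglotz function whose boundary values give $\rho_{A,B}$ itself. Since \eqref{mu} respects rotations, we need only the \emph{total mass} of the representing measure, and no higher moments. One formula, \eqref{vertical} below, gives both this mass and the singular part. Distributions, cutoffs, eigenvalue expansions and perturbations of the pair are not needed.

Further results appear in the thesis \cite{Thesis} and in work of Zhao \cite{Zha}, who gives extensions to semifinite traces and to ternary hyperbolic polynomials, including descriptions of the density and the singular mass. We have not examined the proofs in these two works, and we claim no priority for the unrestricted form of Theorem \ref{formula}.

\section{Notation and conventions}\label{notation}

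Roots and eigenvalues are counted with algebraic multiplicity, and $\lambda(T)$ is the multiset of eigenvalues of $T$. We use freely that the roots of a polynomial of fixed degree depend continuously on its coefficients. In particular $\rho_{A,B}$ is Borel, being continuous on each set where $q_{a,b}$ has a given degree.

The only other tool is Herglotz's representation theorem, together with Stieltjes inversion; see \cite[Section 3.4]{Tes}. Write $\C_+=\{z:\Im z>0\}$.

\begin{thm}[Herglotz, Stieltjes]\label{herglotz}
Let $F$ be holomorphic on $\C_+$ with $\Im F\le0$, and suppose that $i\eta F(i\eta)$ has a finite limit as $\eta\to+\infty$. Then $F(z)=\int_\R(z-a)^{-1}\dd\nu(a)$ for a finite positive measure $\nu$, and
\[
\nu(\R)=\lim_{\eta\to+\infty}i\eta F(i\eta),\qquad \nu(\{a\})=\lim_{\eta\to0^+}i\eta F(a+i\eta)\quad(a\in\R).
\]
If $-\frac1\pi\Im F(z)$ has a finite limit as $z\to a$ in $\C_+$ for every $a$ in an open set $U\subset\R$, then $\nu$ is absolutely continuous on $U$, with this limit as its density.
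\end{thm}

We record two observations about the definitions.

First, there are at most $n$ singular points. Suppose that $u\in\ker(bA-aB)$ and $v\in\ker(b'A-a'B)$ for two different lines. Then $\langle Xu,v\rangle=0$ for $X=bA-aB$ and for $X=b'A-a'B$, hence for every $X$ in the span of $A$ and $B$. Now choose eigenvectors $v_j$ for the singular points $\kappa_j(a_j,b_j)$, orthonormal within each kernel. They satisfy $\langle(a_jA+b_jB)v_i,v_j\rangle=\kappa_j\delta_{ij}$, so they are linearly independent.

Second, both ingredients have a simpler description off the horizontal axis.
\begin{enumerate}
\item[(D)] For $b\ne0$, we may replace $q_{a,b}(t)$ in \eqref{rho} by $\det\bigl(I-B/b-t(bA-aB)\bigr)$. Indeed, $B/b$ differs from $(aA+bB)/(a^2+b^2)$ by a real multiple of $bA-aB$, so the roots are only shifted by a real number.
\item[(S)] The singular points on the line through $(a,1)$ are the points $(\beta a,\beta)$, where $\beta$ runs over the non-zero eigenvalues of the compression of $B$ to $\ker(A-aB)$. This holds because $PAP=aPBP$.
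\end{enumerate}

Finally, we compare \eqref{mu} with the formulas in \cite{Hei}. If $\det(bA-aB)$ is not identically zero, then for almost every $(a,b)$ the roots of $q_{a,b}$ are the eigenvalues of $\bigl(I-\frac{aA+bB}{a^2+b^2}\bigr)(bA-aB)^{-1}$. If, in addition, the real projective roots of $\det(bA-aB)$ are simple, then each of their kernels is spanned by a unit vector $v$, and the corresponding point is $(\langle Av,v\rangle,\langle Bv,v\rangle)$. For a non-real root, the relation $b\langle Av,v\rangle=a\langle Bv,v\rangle$ forces this point to be the origin, so including it changes nothing.

\section{Proofs of the main results}

In this section $\mu_{A,B}$ is \emph{defined} by \eqref{mu}, with no mass at the origin. It is clearly a positive measure, and we must verify \eqref{identity}. Let
\[
h(r)=\begin{cases}1-1/r,&r>1,\\0,&r\le1.\end{cases}
\]
For Borel $f\ge0$ with $f(0)=0$, the substitution $b=xt$ gives
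\begin{equation}\label{kernel}
H(f)(x)=\int_\R f(b)\,h(x/b)\,\frac{\mathrm{d}b}{|b|}\qquad(x\in\R).
\end{equation}
Everything will follow from the integral of the density along one line.

\begin{thm}\label{line}
If $A,B\in M_n(\C)$ are Hermitian and $1\notin\lambda(B)$, then
\[
\int_\R\rho_{A,B}(a,1)\dd a+\sum_jh(\beta_j)=\tr h(B).
\]
\end{thm}

The three terms will be the absolutely continuous mass, the atomic mass and the total mass of one measure on $\R$.

\begin{proof}
The matrix $D=B-I$ is invertible. Put
\[
T(z)=D^{-1}(zB-A)=zI+D^{-1}(zI-A),
\]
and for $z\in\C_+$ define
\[
F(z)=\sum_{\substack{\lambda\in\lambda(T(z))\\ \Im\lambda>\Im z}}\frac1\lambda .
\]
Every term has negative imaginary part, so $\Im F\le0$.

\medskip\noindent
(i) \textbf{Holomorphy.} If $z+w$ is an eigenvalue of $T(z)$, then $z$ is an eigenvalue of $A+wD$. For $z\in\C_+$ this is impossible with $w$ real, since $A+wD$ is then Hermitian. So $T(z)$ has no eigenvalue on the line $\Im\lambda=\Im z$. Given $z_0\in\C_+$, take a circle $\Gamma$ in $\{\Im\zeta>\Im z_0\}$ that surrounds all eigenvalues of $T(z_0)$ in this half-plane. By continuity of eigenvalues, for $z$ near $z_0$ we have
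\[
F(z)=\frac1{2\pi i}\oint_\Gamma\tr\bigl[(\zeta I-T(z))^{-1}\bigr]\frac{\mathrm{d}\zeta}{\zeta}.
\]
Hence $F$ is holomorphic.

\medskip\noindent
(ii) \textbf{The total mass and the atoms.} Fix $a\in\R$ and let $M=A-aB$. For $\eta>0$,
\[
T(a+i\eta)=i\eta I+D^{-1}(i\eta I-M)=i\eta\,(I+W_\eta^{-1}),
\qquad\text{where } W_\eta=i\eta(i\eta I-M)^{-1}D .
\]
Thus the eigenvalues of $T(a+i\eta)$ are $\lambda=i\eta(1+1/\sigma)$ with $\sigma\in\lambda(W_\eta)$. The condition $\Im\lambda>\eta$ is equivalent to $\Re\sigma>0$, so
\begin{equation}\label{vertical}
i\eta F(a+i\eta)=\sum_{\substack{\sigma\in\lambda(W_\eta)\\ \Re\sigma>0}}\frac{\sigma}{1+\sigma}.
\end{equation}
Consider the function on $\C$ that equals $\sigma/(1+\sigma)$ for $\Re\sigma>0$ and vanishes elsewhere. It is continuous at every real $\sigma$, including $\sigma=0$, and its value there is $h(1+\sigma)$. We can therefore pass to the limit in \eqref{vertical} whenever $W_\eta$ tends to a matrix with real eigenvalues.

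As $\eta\to\infty$ we have $W_\eta\to D$, so \eqref{vertical} tends to $\tr h(B)$. Theorem \ref{herglotz} now applies, and it gives a measure $\nu$ with
\begin{equation}\label{mass}
\nu(\R)=\tr h(B).
\end{equation}
As $\eta\to0^+$, diagonalizing $M$ shows that $W_\eta\to PD$, where $P$ is the orthogonal projection onto $\ker M$. The matrix $PD$ has the same eigenvalues as $PDP$. These are the numbers $\beta-1$, with $\beta$ an eigenvalue of the compression of $B$ to $\ker M$, together with zeros. By (S), and since $h(0)=h(1)=0$, it follows that $\nu(\{a\})$ is the sum of $h(\beta_j)$ over the singular points on the line through $(a,1)$. Each singular point with $\beta_j\ne0$ lies on exactly one such line, so
\begin{equation}\label{atoms}
\sum_{a\in\R}\nu(\{a\})=\sum_jh(\beta_j).
\end{equation}

\medskip\noindent
(iii) \textbf{The density.} By (D), $\rho_{A,B}(a,1)$ is computed from the roots of
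\[
\det\bigl(I-B-t(A-aB)\bigr)=\det(-D)\det\bigl(I-tT(a)\bigr).
\]
These roots are the reciprocals of the non-zero eigenvalues of $T(a)$. The polynomial is real for real $t$, so its non-real roots come in conjugate pairs, and
\begin{equation}\label{half}
\pi\rho_{A,B}(a,1)=-\sum_{\substack{\lambda\in\lambda(T(a))\\ \Im\lambda>0}}\Im\frac1\lambda .
\end{equation}
Write $\det(\zeta I-T(z))=\zeta^mQ(\zeta,z)$, where $Q$ is a polynomial, monic in $\zeta$, with $Q(0,\cdot)\not\equiv0$. Let $Z$ be the finite set of real zeros of $Q(0,\cdot)$. If $z\in\C_+$ tends to $a\in\R\setminus Z$, then the non-zero eigenvalues of $T(z)$, being the roots of $Q(\cdot,z)$, tend to the non-zero eigenvalues of $T(a)$. An eigenvalue whose limit lies above the real axis is eventually counted in $F(z)$, and one whose limit lies below is eventually omitted. One with a real non-zero limit contributes $o(1)$ to $\Im F(z)$ whether it is counted or not. By \eqref{half}, $-\frac1\pi\Im F(z)\to\rho_{A,B}(a,1)$.

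So $\nu$ has density $\rho_{A,B}(\cdot,1)$ outside the finite set $Z$, and therefore
\[
\nu(\R)=\int_\R\rho_{A,B}(a,1)\dd a+\sum_{a\in\R}\nu(\{a\}).
\]
Substituting \eqref{mass} and \eqref{atoms} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f\ge0$ be Borel with $f(0)=0$, and consider first $(x,y)=(0,1)$. Fix a real $b\ne0$ with $b\notin\lambda(B)$. By (D), $\rho_{A,B/b}(a,1)=|b|\,\rho_{A,B}(a,b)$. By (S), the singular points of $(A,B/b)$ off the horizontal axis are the points $(\alpha_j,\beta_j/b)$ with $\beta_j\ne0$. Theorem \ref{line} for the pair $(A,B/b)$ thus reads
\[
|b|\int_\R\rho_{A,B}(a,b)\dd a+\sum_jh(\beta_j/b)=\tr h(B/b).
\]
Multiply by $f(b)/|b|$ and integrate in $b$. Tonelli's theorem and \eqref{kernel} give
\[
\int_{\R^2}f(b)\rho_{A,B}(a,b)\dd a\dd b+\sum_jH(f)(\beta_j)=\tr H(f)(B).
\]
By \eqref{mu}, the left-hand side is $\int f(b)\dd\mu_{A,B}(a,b)$, as required.

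Next let $x^2+y^2=1$. Rotate the plane and the pair together:
\[
(a',b')=(ya-xb,\;xa+yb),\qquad(A',B')=(yA-xB,\;xA+yB).
\]
The density and the singular points are defined through $a^2+b^2$, $aA+bB$ and $bA-aB$, and all three are unchanged when every letter is primed. Hence $\mu_{A',B'}$ is the image of $\mu_{A,B}$ under the rotation, and the first case applied to $(A',B')$ is \eqref{identity}. Replacing $f$ by $t\mapsto f(rt)$ with $r\ge0$ gives all $(x,y)\in\R^2$.

In particular, if $N\subset\R\setminus\{0\}$ is a Lebesgue null set, then $\{ax+by\in N\}$ is $\mu_{A,B}$-null. So \eqref{identity} also holds for Lebesgue measurable $f\ge0$ with $f(0)=0$, once $\mu_{A,B}$ is completed. Finally, for $f$ as in the theorem, $H(|f|)$ is finite everywhere by \eqref{kernel}, and we subtract the identities for the positive and negative parts of $f$.
\end{proof}

We have shown that the measure \eqref{mu} satisfies Theorem \ref{main}. To finish the proof of Theorem \ref{formula}, it remains to prove uniqueness. This is also in \cite{Hei}; we use the standard argument for L\'evy measures.

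\begin{prop}
Two positive measures satisfying Theorem \ref{main} agree on the Borel subsets of $\R^2\setminus\{0\}$.
\end{prop}

\begin{proof}
Let $\mu$ be such a measure. Taking $f(t)=|t|+t^2$ shows that $|a|+|b|+a^2+b^2$ is $\mu$-integrable. Taking $f(t)=\cos t-1$ and $f(t)=\sin t$ shows that
\[
\Phi(x,y)=\int\bigl(e^{i(ax+by)}-1\bigr)\dd\mu(a,b)
\]
depends only on $A$ and $B$. Differentiating under the integral sign, we find that $-\Delta\Phi$ is the characteristic function of the finite measure $(a^2+b^2)\mu$. This determines $\mu$ away from the origin.
\end{proof}

\end{document}
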